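\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib,enumerate,algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{exmp}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\tr}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\muv}{\mu_{\mathsf{var}}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Private longitudinal regression: an elementary analysis]{An Elementary Analysis of Differentially Private Longitudinal Linear Regression}
\author{Claude}
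\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
User-level Differential Privacy protects the whole record of each individual in a panel. Sopa, Avella Medina and Rush showed that a private trimmed mean of the users' least squares estimates attains this protection, obeys a finite-sample error bound, and is asymptotically normal under strong mixing. We give a short, elementary proof of their theorem, with the same estimator, rates and sample size requirements. Temporal dependence is handled by one covariance lemma, proved in a few lines. No Bernstein or Rosenthal inequality for mixing sequences is used, and no covering argument. The proof also shows that their assumption on inverse Gram matrices can be dropped, and that eight moments of the covariates can replace sub-Gaussian tails.
\end{abstract}

\maketitle

\section{Introduction}

Differential Privacy (DP) limits what a published statistic can reveal about one contributor \citep{dwork2006}. When people are observed repeatedly, the unit to protect is a person's entire trajectory, which leads to user-level DP \citep{levy2021}. The observations along a trajectory are typically dependent, and this dependence is the main technical difficulty in analyzing private estimators for panels.

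For linear regression, \citet{sopa2026} fit least squares to each user separately and release a private mean of the fits. The result is a private version of the mean group estimator of \citet{pesaran1995}, computed by a shrinking-ball method in the tradition of \citet{karwa2018} and \citet{biswas2020}. Their main result, Theorem 4.6 of that paper, establishes privacy, an error bound and asymptotic normality.

The only proof we know is the original one. It obtains two-sided concentration of each user's Gram matrix from the Bernstein inequality of \citet{merlevede2011} and a net, and integrates these tails to get moments of all orders. It then linearizes the estimator using assumed moments of the inverse Gram matrix, and checks Lindeberg's condition with a Rosenthal inequality for mixing sequences \citep{doukhan1994}. We avoid all of these steps, as follows.
\begin{enumerate}[(a)]
\item \textbf{Only a lower bound on the Gram matrix is needed:} Lower tails of sums of squares are controlled by products of variables $e^{-\theta(u^\tr x_t)^2}$. These lie in $[0,1]$, so the definition of strong mixing applies almost directly. One use of Jensen's inequality then covers all directions $u$.
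\item \textbf{One family of sub-Gaussian vectors gives both statistical results:} In the analysis, we set a user's estimation error to zero when that lower bound fails. The resulting vectors are independent, exactly centered and sub-Gaussian. This yields the error bound and makes Lyapunov's condition automatic, with no inverse moments.
\item \textbf{Privacy is a count of queries:} Wherever it stops, the algorithm can be run with exactly $4R$ Gaussian queries of equal cost, where $R$ is its maximal number of rounds.
\end{enumerate}

Several ingredients are borrowed. The truncation and smoothing behind (a) adapt an argument of \citet{oliveira2016} for independent vectors; see \citet{ziemann2023} for a lower tail bound under the stronger notion of $\beta$-mixing. Splitting an exponential moment over arithmetic progressions goes back to \citet{hoeffding1963}, and to \citet{modha1996} under strong mixing. Discarding or shrinking users with ill-conditioned designs is an estimation method in \citet{graham2012} and \citet{pesaran2023}, whereas in (b) it is only a proof device. From \citet{sopa2026} we keep the conditioning on the design and, in condensed form, the sensitivity calculation and the induction over radii.

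Section \ref{sec:prelim} fixes definitions, and Section \ref{sec:mean} treats the mean estimation algorithm. Section \ref{sec:reg} states the main theorem and the two lemmas behind it. Section \ref{sec:inf} shows that the guarantee for the private covariance estimator follows as well. The proofs are in the Appendix, and none relies on a result of \citet{sopa2026}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the positive semidefinite order. Throughout, $\xi\in(0,1)$ and $R\ge1$ is an integer.

\subsection{Gaussian Differential Privacy}
Two datasets of $n$ users are \emph{neighbors} if they agree outside the record of one user. The \emph{sensitivity} of a statistic is the supremum of the distance between its values on neighbors.

\begin{definition}
A randomized statistic is $\mu$-uGDP if any level-$a$ test between its laws on two neighbors has type II error at least $\Phi(\Phi^{-1}(1-a)-\mu)$, for every $a\in[0,1]$. Here $\Phi$ is the standard normal distribution function.
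\end{definition}

\begin{proposition}[Theorem 1, Proposition 4 and Corollary 2 of \citealt{dong2022}]\label{prop:gdp}
Adding $N(0,(s/\mu)^2I)$ noise to a statistic of sensitivity at most $s$ is $\mu$-uGDP. Post-processing preserves $\mu$-uGDP. If $\mu_1,\dots,\mu_k$ are fixed numbers, and the $j$th of $k$ releases is $\mu_j$-uGDP for every value of the earlier ones, then the joint release is $(\sum_j\mu_j^2)^{1/2}$-uGDP.
\end{proposition}

\subsection{Probability theory}
\begin{definition}
A random vector $W$ is $s^2$-sub-Gaussian if $\E e^{v^\tr(W-\E W)}\le e^{s^2\|v\|^2/2}$ for all $v$.
\end{definition}
Such a vector has covariance at most $s^2I$, and the parameters $s^2$ add over independent sums.

\begin{definition}
The strong mixing coefficient $\alpha(k)$ of a process $(x_t)_{t\in\mathbb Z}$ is the supremum of $|\PP(A\cap A')-\PP(A)\PP(A')|$ over $t\in\mathbb Z$, $A\in\sigma(x_j:j\le t)$ and $A'\in\sigma(x_j:j\ge t+k)$.
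\end{definition}

\section{Adaptive private mean estimation}\label{sec:mean}

Algorithm \ref{alg} restates Algorithm 1 of \citet{sopa2026}. It halves the radius of a ball and recenters it, until a noisy count reports that too many of the points $D_1,\dots,D_n\in\mathbb R^d$ lie outside. Its parameters are
\[
\nu=\frac{\mu}{2\sqrt R},\qquad \Delta=\frac1\nu\sqrt{2\log\frac{4R}{\xi}},\qquad n_{LB}=\max(n-2\Delta,1),\qquad \rho_r=\frac B{2^r}.
\]
Once the center $\hat m_{r-1}$ is available, we write
\[
S_r=\{i:\|D_i-\hat m_{r-1}\|<\rho_r\},\qquad
A_r=\hat m_{r-1}+\frac{\sum_{i\in S_r}(D_i-\hat m_{r-1})}{\max(|S_r|,n_{LB})}.
\]
The noises $Z_r\sim N(0,1)$ and $N_r,N_*\sim N(0,I_d)$ are independent of each other and of the data.

\begin{algorithm}[ht]
\caption{\textsc{DPTrimMean}$((D_i)_{i=1}^n,\mu,B,R,\xi)$}\label{alg}
\begin{algorithmic}[1]
\STATE $\hat m_{-1}\gets0$, \quad $r^*\gets R$
\FOR{$r=1,\dots,R$}
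\STATE $\hat m_{r-1}\gets A_{r-1}+\frac{2\rho_{r-1}}{\nu n_{LB}}N_{r-1}$
\STATE \textbf{if} $|S_r|+Z_r/\nu<n-\Delta$ \textbf{then} set $r^*\gets r-1$ and leave the loop
\ENDFOR
\STATE $J\gets\min(r^*+1,R)$, \quad $B^*\gets\frac{2\rho_{r^*}}{\nu n_{LB}\sqrt{4R-2J}}$, \quad $\hat m_{\DP}\gets A_{r^*}+B^*N_*$
\STATE \textbf{Output:} $(\hat m_{\DP},\hat m_{r^*-1},r^*,B^*)$
\end{algorithmic}
\end{algorithm}

The original pseudocode differs in three ways, none of which affects the law of the output. It writes $B^*$ as $2\sqrt2\rho_{r^*}/(\mathcal C\mu n_{LB})$ with $\mathcal C=\sqrt{2-J/R}$, which is the same number. Its counts use closed balls, which almost surely changes nothing because $\hat m_{r-1}$ has a density for $r\ge1$. Finally, it runs a test at $r=0$. A failure there leaves the loop variables unchanged, so the test is redrawn until it passes; the original privacy accounting also leaves it out.

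\begin{theorem}\label{thm:mean}
Algorithm \ref{alg} is $\mu$-uGDP. Let $\bar D=\frac1n\sum_iD_i$, and suppose that
\[
\max_i\|D_i\|<B,\qquad \max_i\|D_i-\bar D\|\le K,\qquad \rho_R\le4K,
\]
and $n\ge\frac{40}{\mu}\sqrt{R(d+\log\frac{4R}\xi)}$. Then, with probability at least $1-\xi$,
\begin{gather}
\rho_{r^*}\le4K,\qquad |S_{r^*}|\ge n_{LB}\ge\frac{4n}5,\qquad B^*\le\frac{15K}{n\mu},\label{eq:internal}\\
\|\hat m_{\DP}-\bar D\|\le\frac{40K}{n\mu}\sqrt{d+R\log\frac{4R}{\xi}}.\label{eq:meanerr}
\end{gather}
\end{theorem}

The proof is in Appendix \ref{app:mean}. Taking $K=2K_2$ gives the bound in Theorem 3.1 of \citet{sopa2026}. We ask for $\|D_i\|<B$ rather than $\|D_i\|\le B$ because the first average is taken over an open ball.

\section{Private longitudinal linear regression}\label{sec:reg}

\subsection{Set-up and assumptions}
User $i\in[n]$ holds
\[
y_{i,t}=\beta^\tr x_{i,t}+\varepsilon_{i,t},\qquad t\in[T],
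\]
or in matrix form $Y_i=X_i\beta+\varepsilon_i$ with $X_i\in\mathbb R^{T\times d}$. Users are independent. The constants below are positive and do not depend on $i$, $t$ or $T$.

\begin{assumption}[Design]\label{as:x}
The matrix $\Gamma_i=\E[x_{i,t}x_{i,t}^\tr]$ does not depend on $t$, and $c_\Gamma I\preceq\Gamma_i\preceq C_\Gamma I$. For unit vectors $u$, we have $\E(u^\tr\Gamma_i^{-1/2}x_{i,t})^8\le\kappa^2$. The process $(x_{i,t})_t$ has $\alpha(k)\le C_\alpha e^{-c_\alpha k}$.
\end{assumption}

\begin{assumption}[Errors]\label{as:e}
For every $T$, conditionally on $X_i$, the vector $\varepsilon_i$ is centered and $\sigma_\varepsilon^2$-sub-Gaussian. The process $(x_{i,t}\varepsilon_{i,t})_t$ is weakly stationary, and $(x_{i,t},\varepsilon_{i,t})_t$ has $\alpha(k)\le C_\alpha k^{-3}$.
\end{assumption}

These conditions follow from Assumptions 4.1 and 4.2 of \citet{sopa2026}. In particular, $u^\tr\Gamma_i^{-1/2}x_{i,t}$ is there assumed $\sigma_x^2$-sub-Gaussian. Its mean lies in $[-1,1]$, so its eighth moment is bounded in terms of $\sigma_x$ alone.

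\subsection{Regression estimation}
The local estimates are $\hat\beta_i=X_i^\dagger Y_i$, with $\dagger$ the pseudoinverse, and their average is $\bar\beta$. Our analysis is built on
\begin{gather*}
\hat\Gamma_i=\tfrac1TX_i^\tr X_i,\qquad G_i=\{\hat\Gamma_i\succeq\Gamma_i/256\},\\
W_i=\sqrt T(\hat\beta_i-\beta)\one_{G_i}.
\end{gather*}
The first lemma says that the indicator is rarely zero.

\begin{lemma}\label{lem:gram}
Under Assumption \ref{as:x}, $\PP(G_i^{\mathsf c})\le\exp(Cd-c\sqrt T)$, where $C,c>0$ depend only on $\kappa,C_\alpha,c_\alpha$.
\end{lemma}

Since $G_i$ depends only on the design, the indicator introduces no bias. Put $\Lambda_i=\sum_{\ell\in\mathbb Z}\E[x_{i,0}x_{i,\ell}^\tr\varepsilon_{i,0}\varepsilon_{i,\ell}]$ and $s_i=16\sigma_\varepsilon\|\Gamma_i^{-1/2}\|$.

\begin{lemma}\label{lem:W}
Under Assumptions \ref{as:x} and \ref{as:e}:
\begin{enumerate}[(i)]
\item $W_i$ is centered and $s_i^2$-sub-Gaussian given $X_i$, and hence also unconditionally;
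\item for fixed $d$, $\sup_i\|\E[W_iW_i^\tr]-\Gamma_i^{-1}\Lambda_i\Gamma_i^{-1}\|\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

The error bound holds when
\begin{equation}\label{eq:thresholds}
\begin{aligned}
n&\ge\frac{C_1}{\mu}\sqrt{R\Big(d+\log\frac R\xi\Big)},&\quad T&\ge C_2\Big(d+\log\frac n\xi\Big)^2,\\
R&\ge C_3\log(B\sqrt T),& B&\ge\|\beta\|+C_4\sqrt{\frac1T\Big(d+\log\frac n\xi\Big)}.
\end{aligned}
\end{equation}
We take $C_1=80$, $C_2=(C+2)^2/c^2$ with $C,c$ from Lemma \ref{lem:gram}, $C_3=2/\log2$, and $C_4=64\sigma_\varepsilon/\sqrt{c_\Gamma}+\sqrt{C_\Gamma}/\sigma_\varepsilon$. None of them depends on $d$. In limits, $d$ is fixed, $n$ and $T$ diverge, and $\mu,B,R,\xi$ may vary subject to
\begin{equation}\label{eq:growth}
\frac{1}{n\mu^2}\Big(R\log\frac R\xi\Big)\log\frac n\xi\to0,\qquad\xi\to0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\hat\beta_{\DP}$ be the estimate returned by Algorithm \ref{alg} on input $((\hat\beta_i)_{i=1}^n,\mu,B,R,\xi/2)$.

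\textbf{(a) Privacy.} $\hat\beta_{\DP}$ is $\mu$-uGDP.

\textbf{(b) Error Bound.} Suppose that Assumptions \ref{as:x}, \ref{as:e} and \eqref{eq:thresholds} hold. With probability at least $1-\xi$, and for a universal constant $C_0$,
\begin{align*}
\|\hat\beta_{\DP}-\beta\|\le C_0\sigma_\varepsilon\Bigg[&\sqrt{\frac{\frac1n\sum_i\|\Gamma_i^{-1/2}\|^2\,(d+\log\frac1\xi)}{nT}}\\
&+\max_i\|\Gamma_i^{-1/2}\|\sqrt{\frac{(d+R\log\frac R\xi)(d+\log\frac n\xi)}{n^2\mu^2T}}\Bigg].
\end{align*}

\textbf{(c) Asymptotic Normality.} Suppose also that \eqref{eq:growth} holds and that $V=\lim_n\frac1n\sum_{i=1}^n\Gamma_i^{-1}\Lambda_i\Gamma_i^{-1}$ exists. Then $\sqrt{nT}(\hat\beta_{\DP}-\beta)\overset d\to N(0,V)$ as $(n,T)\to\infty$.
\end{theorem}

The lemmas and the theorem are proved in Appendix \ref{app:reg}. Theorem \ref{thm:main} contains Theorem 4.6 of \citet{sopa2026}, whose thresholds have the form \eqref{eq:thresholds} with the larger $\log\frac{nT}\xi$ in the condition on $T$. For part (c) they also impose their Assumption 4.4: for large $T$, the matrices $\hat\Gamma_i$ are almost surely invertible and $\E\|\hat\Gamma_i^{-1}\|^{2+\delta}$ is uniformly bounded for some $\delta>0$. Dropping it admits discrete covariates.

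\begin{exmp}
Let $x_{i,t}=(1,b_{i,t})^\tr$ with independent $\mathrm{Bernoulli}(1/2)$ variables $b_{i,t}$, and let the errors be independent standard Gaussians, independent of the design. Then $\hat\Gamma_i$ is singular with probability $2^{1-T}>0$, yet Theorem \ref{thm:main} applies.
\end{exmp}

\section{Private HAC inference}\label{sec:inf}

We turn to the heteroskedasticity and autocorrelation consistent (HAC) covariance estimator in Algorithm 2 of \citet{sopa2026}. From the run that produced $\hat\beta_{\DP}$, define
\[
S=\{i:\|\hat\beta_i-\hat m_{r^*-1}\|\le\rho_{r^*}\},\qquad\bar\rho=\rho_{r^*}+\|\hat\beta_{\DP}-\hat m_{r^*-1}\|.
\]
The estimator is
\begin{equation}\label{eq:Vhat}
\hat V=\frac{\sum_{i\in S}(\hat\beta_i-\hat\beta_{\DP})(\hat\beta_i-\hat\beta_{\DP})^\tr}{\max(|S|,n_{LB})^2}+(B^*)^2I+\frac{4\bar\rho^2}{n_{LB}^2\muv}\,\Xi,
\end{equation}
where $\Xi$ is an independent standard Gaussian in the space of symmetric matrices with the Frobenius norm.

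\begin{theorem}\label{thm:cov}
Let $\hat\beta_{\DP}$ be as in Theorem \ref{thm:main}.

\textbf{(a) Privacy.} $(\hat\beta_{\DP},\hat V)$ is $\sqrt{\mu^2+\muv^2}$-uGDP.

\textbf{(b) Convergence.} Under the conditions of Theorem \ref{thm:main}(c), if $\log\frac n\xi=o(n\muv)$, then $nT\hat V\overset p\to V$. If $V$ is also invertible, then $\hat V^{-1/2}(\hat\beta_{\DP}-\beta)\overset d\to N(0,I_d)$.
\end{theorem}

The proof is in Appendix \ref{app:cov}. This is Theorem 5.1 of \citet{sopa2026}, with two conditions used in its proof made explicit. The one on $\muv$ follows from \eqref{eq:growth} when the privacy parameters are fixed. Projecting $\hat V$ onto the positive semidefinite cone affects neither conclusion.

\section{Discussion}

\citet[Section 5.3]{sopa2026} point out that their concentration tools restrict them to sub-Weibull covariates. That restriction comes from the upper tail of the Gram matrix, on which no exponential bound is needed here. Our proof of Theorem \ref{thm:main}(b) uses only four moments of the covariates, and the eighth enters only in identifying $V$. We do rely on strict exogeneity, as the original proof does, because it is what centers $W_i$. We have not treated the two-group extension of their estimator.

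\appendix

\section{Auxiliary Results}

The first lemma is classical. We derive it from Hoeffding's covariance identity, as in \citet{rio1993}.

\begin{lemma}\label{lem:cov}
Let the real variables $\zeta$ and $\zeta'$ be functions of a process up to time $t$ and from time $t+k$ on, respectively. If both lie in $[0,1]$, then $|\Cov(\zeta,\zeta')|\le\alpha(k)$. If both have fourth moment at most $M$, then $|\Cov(\zeta,\zeta')|\le8\sqrt{M\alpha(k)}$.
\end{lemma}
\begin{proof}
For square-integrable variables, the identity \citep{lehmann1966} reads
\[
\Cov(\zeta,\zeta')=\iint\big[\PP(\zeta>a,\zeta'>b)-\PP(\zeta>a)\PP(\zeta'>b)\big]\,da\,db.
\]
The integrand has modulus at most $\alpha(k)$, and in the first case it vanishes off $[0,1]^2$. Its modulus is also at most $\min\{\PP(|\zeta|\ge|a|),\PP(|\zeta'|\ge|b|)\}$. In the second case this is at most $M/r^4$ with $r=\max(|a|,|b|)$, and $\int_0^\infty\min(\alpha(k),M/r^4)\,8r\,dr=8\sqrt{M\alpha(k)}$.
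\end{proof}

The next proof uses Gaussian linearization, as in \citet{hsu2012}.

\begin{lemma}\label{lem:norm}
If $W\in\mathbb R^d$ is centered and $s^2$-sub-Gaussian, then $\PP(\|W\|>2s\sqrt{d+t})\le e^{-t}$ for $t\ge0$.
\end{lemma}
\begin{proof}
For an independent $g\sim N(0,I_d)$,
\[
\E e^{\|W\|^2/(4s^2)}=\E e^{g^\tr W/(\sqrt2s)}\le\E e^{\|g\|^2/4}=2^{d/2}.
\]
Markov's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:sens}
Suppose that the record of user $i$ determines whether $i\in S$ and, if so, a vector $v_i$ with $\|v_i\|\le\rho$. For $p\in\{1,2\}$, the statistic $F=\max(|S|,n_{LB})^{-p}\sum_{i\in S}v_i$ has sensitivity at most $2^p\rho/n_{LB}^p$.
\end{lemma}
\begin{proof}
If two neighbors have the same $S$, then $F$ changes by at most $2\rho/n_{LB}^p$. Otherwise, by symmetry, $S'=S\cup\{j\}$ with $j\notin S$. Put $L=\max(|S|,n_{LB})$ and define $L'$ likewise, so that $1\le L\le L'\le L+1$. Then
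\[
(L')^p(F'-F)=v_j'-\big((L')^p-L^p\big)F.
\]
Since $\|F\|\le\rho L^{1-p}$ and $(L')^p-L^p\le(2^p-1)L^{p-1}$, the right side has norm at most $2^p\rho$.
\end{proof}

\section{Proofs of Section \ref{sec:mean}}\label{app:mean}

\subsection{Proof of Theorem \ref{thm:mean}}
\begin{proof}
\emph{Privacy.} Given the earlier answers, $|S_r|$ has sensitivity at most $1$, and $A_r$ has sensitivity at most $2\rho_r/n_{LB}$ by Lemma \ref{lem:sens}. So each of the $J$ passes through the loop makes two $\nu$-uGDP queries. After the loop, make $4R-2J$ further $\nu$-uGDP queries, each returning $A_{r^*}$ plus fresh Gaussian noise of scale $2\rho_{r^*}/(\nu n_{LB})$. Their average has exactly the conditional law of $\hat m_{\DP}$. The output is thus distributed as a function of $4R$ adaptively chosen $\nu$-uGDP queries, and Proposition \ref{prop:gdp} gives the level $\sqrt{4R}\,\nu=\mu$. In particular, no composition theorem for data-dependent budgets \citep{smith2022,koskela2022} is needed.

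\emph{Accuracy.} Let $h=\sqrt{d+\log(4R/\xi)}$. We have $n\ge20h/\nu$ and $\Delta\le\sqrt2h/\nu$, so
\[
n\ge n_{LB}\ge n-2\Delta\ge4n/5\ge16h/\nu.
\]
We work on the event that all $|Z_r|\le\nu\Delta$ and that the $R+1$ vectors $N_0,\dots,N_{R-1},N_*$ have norm at most $2h$. By the Gaussian tail bound and Lemma \ref{lem:norm}, it fails with probability at most $(3R+1)\xi/(4R)\le\xi$. On this event a test with $S_r=[n]$ passes, and a test that passes has $|S_r|\ge n-2\Delta$. Moreover, the noise in $\hat m_{r-1}$ has norm at most $8h\rho_r/(\nu n_{LB})\le\rho_r/2$.

We start from $S_0=[n]$. If $S_{r-1}=[n]$ and $\rho_r>2K$, then $A_{r-1}=\bar D$ and $\|D_i-\hat m_{r-1}\|\le K+\rho_r/2<\rho_r$ for all $i$, so $S_r=[n]$. Hence test $r$ can fail only if $\rho_r\le2K$. Together with $\rho_R\le4K$, this gives $\rho_{r^*}\le4K$. As $\nu\sqrt{4R-2J}\ge\mu/\sqrt2$, it follows that $B^*\le15K/(n\mu)$. Either $r^*=0$ or test $r^*$ passed, so $|S_{r^*}|\ge n-2\Delta>0$, and therefore $|S_{r^*}|\ge n_{LB}$. This proves \eqref{eq:internal}.

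Consequently $A_{r^*}$ is the plain average over $S_{r^*}$. Since the vectors $D_i-\bar D$ sum to zero,
\[
\|\hat m_{\DP}-\bar D\|\le\frac1{|S_{r^*}|}\Big\|\sum_{i\notin S_{r^*}}(D_i-\bar D)\Big\|+2hB^*\le\frac{5\Delta K}{2n}+\frac{30hK}{n\mu},
\]
which implies \eqref{eq:meanerr}.
\end{proof}

\section{Proofs of Section \ref{sec:reg}}\label{app:reg}

In the proofs of the two lemmas we drop the index $i$.

\subsection{Proof of Lemma \ref{lem:gram}}
\begin{proof}
Let $z_t=\Gamma^{-1/2}x_t$. For unit $u$ we have $\E(u^\tr z_t)^2=1$ and $\E(u^\tr z_t)^4\le\kappa$, so $\kappa\ge1$. Put
\[
k=\lfloor\sqrt T\rfloor,\quad\theta=\min\Big(\frac1{2\kappa},c_\alpha\Big),\quad Q=\frac1{k^2}\sum_{t=1}^{k^2}z_tz_t^\tr\one\{\|z_t\|^2\le2\kappa d\}.
\]
Then $\Tr Q\le2\kappa d$. Also $Q\preceq4\Gamma^{-1/2}\hat\Gamma\Gamma^{-1/2}$, because $k^2\ge T/4$. It therefore suffices to bound the probability that $\lambda_{\min}(Q)<1/64$.

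\emph{One direction.} Fix a unit vector $u$ and let $q_t=(u^\tr z_t)^2\one\{\|z_t\|^2\le2\kappa d\}$. Cauchy--Schwarz in each coordinate gives $\E[(u^\tr z_t)^2\|z_t\|^2]\le\kappa d$, so $\E q_t\ge1-\kappa d/(2\kappa d)=1/2$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
\E e^{-\theta q_t}\le1-\theta/2+\theta^2\kappa/2\le e^{-\theta/4}.
\]
Split $[k^2]$ into residue classes modulo $k$. By convexity,
\[
e^{-\theta k\,u^\tr Qu}\le\frac1k\sum_{a=1}^k\prod_{j=0}^{k-1}e^{-\theta q_{a+jk}}.
\]
The factors lie in $[0,1]$ and are $k$ time steps apart. Removing them one at a time with Lemma \ref{lem:cov} shows that each product has mean at most $e^{-\theta k/4}+k\alpha(k)$. As $\theta\le c_\alpha$, this is at most $C'e^{-\theta k/4}$, with $C'$ depending only on $C_\alpha,c_\alpha$. Lengthening $u$ can only increase $u^\tr Qu$, so
\begin{equation}\label{eq:laplace}
\E e^{-\theta k\,v^\tr Qv}\le C'e^{-\theta k/4}\qquad\text{whenever }\|v\|\ge1.
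\end{equation}

\emph{All directions.} Let $\mathcal B$ be the ball of radius $\eta=(32\kappa)^{-1/2}<1$ about the origin, and $|\mathcal B|$ its volume. Fix an outcome for which $u^\tr Qu<1/64$ for some unit $u$. The uniform law on $\mathcal B$ is centered with covariance at most $\eta^2I/d$. So the average of $v^\tr Qv$ over $v\in2u+\mathcal B$ is at most
\[
4u^\tr Qu+\frac{\eta^2}{d}\Tr Q\le\frac1{16}+\frac1{16}=\frac18.
\]
By Jensen's inequality,
\[
e^{-\theta k/8}\le\frac1{|\mathcal B|}\int_{2u+\mathcal B}e^{-\theta k\,v^\tr Qv}\,dv\le\frac1{|\mathcal B|}\int_{1\le\|v\|\le3}e^{-\theta k\,v^\tr Qv}\,dv.
\]
The last expression does not involve $u$, and by \eqref{eq:laplace} its mean is at most $(3/\eta)^dC'e^{-\theta k/4}$. Markov's inequality yields
\[
\PP\big(\lambda_{\min}(Q)<1/64\big)\le C'(3/\eta)^de^{-\theta k/8},
\]
and the lemma follows from $k\ge\sqrt T/2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:W}}
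\begin{proof}
(i) Condition on $X$. Off $G$ we have $W=0$. On $G$ we have $v^\tr W=a^\tr\varepsilon$ with $a=T^{-1/2}X\hat\Gamma^{-1}v$, and
\[
\|a\|^2=v^\tr\hat\Gamma^{-1}v\le256\|\Gamma^{-1/2}\|^2\|v\|^2.
\]
The claim now follows from Assumption \ref{as:e}.

(ii) All bounds in this part are uniform in $i$. Let $U=T^{-1/2}X^\tr\varepsilon$. For $t\ge1$, the entries of $x_tx_t^\tr$ and of the centered vector $x_t\varepsilon_t$ have bounded fourth moments. By Lemma \ref{lem:cov}, their covariances at lag $\ell$ are $O((1+|\ell|)^{-3/2})$, which is summable. Hence $\E\|\hat\Gamma-\Gamma\|_F^2=O(1/T)$ and, by weak stationarity and dominated convergence,
\[
\E[UU^\tr]=\sum_{|\ell|<T}\Big(1-\frac{|\ell|}T\Big)\E[x_0x_\ell^\tr\varepsilon_0\varepsilon_\ell]\to\Lambda.
\]
Since $\hat\Gamma W=U\one_G$, we have $U-\Gamma W=(\hat\Gamma-\Gamma)W+U\one_{G^{\mathsf c}}$, and at most one of these two terms is nonzero. Conditioning on $X$ and using (i),
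\[
\E\|U-\Gamma W\|^2\le\frac{256\sigma_\varepsilon^2}{c_\Gamma}\,\E\|\hat\Gamma-\Gamma\|_F^2+\sigma_\varepsilon^2\,\E[\one_{G^{\mathsf c}}\Tr\hat\Gamma]\to0,
\]
where the last term vanishes by Cauchy--Schwarz and Lemma \ref{lem:gram}. As $\E\|U\|^2$ is bounded, $\Gamma\,\E[WW^\tr]\,\Gamma-\Lambda\to0$. We conclude using $\|\Gamma^{-1}\|\le1/c_\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
(a) Each $\hat\beta_i$ depends only on the record of user $i$, so Theorem \ref{thm:mean} applies.

(b) Put $K=8\max_is_i\sqrt{(d+\log\frac n\xi)/T}$. The $W_i$ are independent. By Lemmas \ref{lem:gram}, \ref{lem:W}(i) and \ref{lem:norm}, the choice of $C_2$, and $\log6\le2d$, each of the following three events has probability at least $1-\xi/6$:
\begin{gather*}
\bigcap_iG_i,\qquad\Big\{\max_i\|W_i\|\le\frac{\sqrt TK}2\Big\},\\
\Big\{\Big\|\sum_iW_i\Big\|^2\le16\Big(d+\log\frac1\xi\Big)\sum_is_i^2\Big\}.
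\end{gather*}
Fix data in their intersection. Then $\hat\beta_i-\beta=W_i/\sqrt T$ for all $i$, and the third event bounds $\|\bar\beta-\beta\|$ by the first term in (b).

We check the hypotheses of Theorem \ref{thm:mean} with $\xi/2$ in place of $\xi$. The second event gives $\|\hat\beta_i-\bar\beta\|\le K$ and $\|\hat\beta_i\|\le\|\beta\|+K/2<B$. From $2^R\ge B^2T$ and $B\ge C_4/\sqrt T$ we get
\[
\rho_R\le\frac1{C_4\sqrt T}\le\frac{\sigma_\varepsilon}{\sqrt{C_\Gamma T}}\le K.
\]
Finally, $d+j\log\frac{8R}\xi\le4(d+j\log\frac R\xi)$ for $j\in\{1,R\}$: use $\log8\le3d$ if $R=1$, and $\log8\le3\log R$ otherwise. With $j=1$ this gives the condition on $n$. With $j=R$ it turns \eqref{eq:meanerr} into
\begin{equation}\label{eq:cost}
\|\hat\beta_{\DP}-\bar\beta\|\le\frac{80K}{n\mu}\sqrt{d+R\log\frac R\xi},
\end{equation}
which is the second term in (b). The event $\mathcal E$ on which the three events above, \eqref{eq:internal} and \eqref{eq:cost} all hold has probability at least $1-\xi$.

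(c) By \eqref{eq:growth}, $\PP(\mathcal E)\to1$ and the right side of \eqref{eq:cost} is $o((nT)^{-1/2})$. Therefore
\[
\sqrt{nT}(\hat\beta_{\DP}-\beta)=\frac1{\sqrt n}\sum_{i=1}^nW_i+o_p(1).
\]
Fix $v\in\mathbb R^d$. By Lemma \ref{lem:W}, the independent variables $v^\tr W_i$ are centered, have uniformly bounded fourth moments, and have average variance tending to $v^\tr Vv$. So $n^{-1/2}\sum_iv^\tr W_i\overset d\to N(0,v^\tr Vv)$, by Lyapunov's theorem if $v^\tr Vv>0$ and by Chebyshev's inequality otherwise. The Cram\'er--Wold device completes the proof.
\end{proof}

\section{Proofs of Section \ref{sec:inf}}\label{app:cov}

\subsection{Proof of Theorem \ref{thm:cov}}
\begin{proof}
(a) Fix the output of Algorithm \ref{alg}. Each matrix in the sum in \eqref{eq:Vhat} has Frobenius norm at most $\bar\rho^2$. Apply Lemma \ref{lem:sens} with $p=2$, and then Proposition \ref{prop:gdp}.

(b) Keep $K$ and $\mathcal E$ from the preceding proof, and work on $\mathcal E$. We have $TK^2\asymp\log\frac n\xi$, so \eqref{eq:growth} gives $TK^2\Delta^2/n\to0$. The integer $n-|S|$ is at most $2\Delta$, and hence at most $4\Delta^2$. It follows that $|S|/n\to1$ and
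\[
\frac1n\sum_{i\notin S}\|W_i\|^2\le\frac{TK^2\Delta^2}{n}\to0.
\]
By Lemma \ref{lem:W} and Chebyshev's inequality, $\frac1n\sum_{i=1}^nW_iW_i^\tr\overset p\to V$. By Theorem \ref{thm:main}(c), $b=\sqrt T(\hat\beta_{\DP}-\beta)\overset p\to0$. Since $|S|\ge n_{LB}$, the first term of \eqref{eq:Vhat}, multiplied by $nT$, is
\[
\frac{n}{|S|^2}\sum_{i\in S}(W_i-b)(W_i-b)^\tr\overset p\to V,
\]
where the cross terms vanish by Cauchy--Schwarz.

For the second term, \eqref{eq:internal} gives $nT(B^*)^2=O(TK^2/(n\mu^2))\to0$. For the third, \eqref{eq:cost} and the condition on $n$ give $\|\hat\beta_{\DP}-\bar\beta\|\le K$. Choosing any $i\in S$, we obtain
\[
\bar\rho\le2\rho_{r^*}+\|\hat\beta_{\DP}-\bar\beta\|+\|\bar\beta-\hat\beta_i\|\le10K.
\]
The coefficient of $\Xi$ in $nT\hat V$ is therefore $O(TK^2/(n\muv))\to0$. Thus $nT\hat V\overset p\to V$. If $V$ is invertible, then $\hat V$ is positive definite with probability tending to one, and the last claim follows from Theorem \ref{thm:main}(c) and Slutsky's theorem.
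\end{proof}

\end{document}
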